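\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Wild covers and separable images of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Lazarsfeld \cite{Laz} answered a question of Remmert and Van de Ven by showing
that a smooth complex projective variety $X$ of positive dimension admitting a
surjective morphism
$$
\P^n\rightarrow X
$$
is a projective space. Occhetta and Wi\'sniewski \cite{OW} reached the same
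conclusion with $\P^n$ replaced by any complete toric variety, provided that $X$
has Picard number one. They conjectured that every smooth complex projective
image of a complete toric variety is toric.

In positive characteristic inseparable morphisms have to be excluded, since in
characteristic $2$ a smooth quadric of odd dimension is a purely inseparable
image of projective space. For Lazarsfeld's theorem nothing more is needed: it
holds for separable morphisms in all characteristics (\cite{Kol}, Section V.3).
Let us call $X$ a \emph{separable toric image} if there is a surjective morphism
$Z\rightarrow X$ from a complete toric variety with $k(Z)$ separable over $k(X)$.
The characteristic free form of the problem of Occhetta and Wi\'sniewski asks
whether a smooth projective separable toric image must be toric.

We show here that the answer is no. In characteristic $2$ and in every dimension
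$n\geq 3$ we construct a projective toric variety $Z$ with an involution
$\sigma$, such that
$$
X=Z/\langle\sigma\rangle
$$
is smooth and not toric. For $n\geq 6$ this $X$ is a Fano variety. For $n=3$ it
is the blow-up of a $\P^2$-bundle over $\P^1$ along a conic in one fiber. No
example of smaller dimension exists, as we prove that a smooth projective surface
which is a separable toric image is toric in any characteristic.

Earlier work on the problem in characteristic $p$ has dealt with covers of degree
prime to $p$. Achinger, Witaszek and Zdanowicz \cite{AWZ1} showed that liftability
of the Frobenius morphism modulo $p^2$ descends along such covers. In this way
they reduced the complex conjecture to a conjecture on Frobenius liftings, and
they proved it for Fano threefolds \cite{AWZ2}. Bott vanishing also descends when
the degree is prime to $p$. Building on his work with Kawakami \cite{KT}, Totaro
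\cite{Tot} used a logarithmic form of this fact to treat Fano threefolds in
characteristic $p$, again for degrees prime to $p$. Separability is not enough for
either descent statement. In each dimension $n\geq 5$ we find a smooth quotient of
a projective toric variety by $(\Z/2)^2$ and an ample line bundle $L$ on it with
$$
\H^1(X,\Omega^{n-1}_X\otimes L)\neq 0 .
$$

The construction uses a separable cover of a toric variety which becomes purely
inseparable over one divisor. On that divisor the cover turns a smooth quadric
into a double coordinate hyperplane, exactly as in the classical inseparable
example above. Blowing up the quadric then destroys the toric structure
downstairs and preserves it upstairs. The closest example known to us is
Nakayama's rational surface in characteristic $p$ which is not toric and has a
separable polarized endomorphism \cite{Nak}. It is also of Artin--Schreier type,
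but there the source is not toric.

The last section shows that our varieties are images of toric varieties only in
characteristic $2$. We do not decide the problem in odd characteristic, and the
conjecture over the complex numbers is not affected.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field. Its characteristic is arbitrary
except in Section \ref{cover}. A toric variety is a normal variety on which a
torus acts with a dense orbit. Its boundary is the complement of that orbit. We
refer to \cite{Ful} for the basic theory.

\subsection{Morphisms from toric varieties}

A nef line bundle on a complete toric variety $Z$ is globally generated, and its
section ring is the ring of a lattice polytope. It therefore defines a toric
morphism $Z\rightarrow Z'$ with connected fibers onto a projective toric variety.
Over the torus of $Z'$ this morphism is, equivariantly, the product of that torus
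with a complete toric variety. Applying this to the pull-back of an ample line
bundle gives the following well known fact.

\begin{lemma}
\label{stein}
Let $Z\rightarrow X$ be a surjective morphism from a complete toric variety to a
projective variety, with Stein factorization $Z\rightarrow Z'\rightarrow X$. Then
$Z'$ is a projective toric variety and $Z\rightarrow Z'$ is a toric morphism. Its
general fiber $F$ is toric, and a torus stable subset of $Z$ meets $F$ in a torus
stable subset.
\end{lemma}

\begin{lemma}
\label{boundary}
Let $\pi:Z\rightarrow X$ be a finite surjective morphism from a projective toric
variety to a smooth projective variety. Let $L$ be a nef and big line bundle on
$X$, and let $D$ be a prime divisor covered by curves $C$ with $L\cdot C=0$. Then
$\pi^{-1}(D)$ is a union of boundary divisors.
\end{lemma}
\begin{proof}
The toric morphism defined by $\pi^*L$ is birational, hence an isomorphism on the
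dense orbit. So every curve of degree zero with respect to $\pi^*L$ lies in the
boundary. Since $D$ is Cartier, each component $D'$ of $\pi^{-1}(D)$ is a divisor
and maps onto $D$. Each of the curves $C$ is the image of a curve in $D'$. These
curves are dense in $D'$ and lie in the boundary.
\end{proof}

\subsection{Frobenius liftings and vanishing}

Let $\chr k=p>0$. One says that the Frobenius morphism of $X$ lifts to $W_2(k)$ if
it extends to an endomorphism of some flat lift of $X$ over $W_2(k)$, compatibly
with the Frobenius of $W_2(k)$. Toric varieties have this property
(\cite{BTLM}, Section 3). We shall use the following obstruction, due to Buch,
Thomsen, Lauritzen and Mehta.

\begin{thm}
\label{bott}
Let $X$ be a smooth projective variety whose Frobenius morphism lifts to $W_2(k)$.
Then $\H^i(X,\Omega^j_X\otimes L)=0$ for all $i>0$, all $j$ and all ample line
bundles $L$.
\end{thm}
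\begin{proof}
\cite{BTLM}, Theorem 3.
\end{proof}

\section{Blowing up a quadric bundle}
\label{blowup}

In this section we introduce the varieties $X_{r,m}$ and establish those of their
properties which do not depend on the characteristic.

\subsection{The construction}

Fix integers $r,m\geq 1$ and grade the polynomial ring
$$
S=k[t_0,\dots,t_m,\;x_1,\dots,x_r,\;y_1,\dots,y_r,\;z]
$$
by $\Z^2$, putting
$$
\deg t_j=(1,0),\quad \deg x_i=(0,1),\quad \deg z=(1,1),\quad \deg y_i=(2,1).
$$
Let $U\subset\Spec S$ be the open subset where $t\neq 0$ and $(x,y,z)\neq 0$. The
torus $\Gm^2$ acts freely on $U$. The quotient $Y=U/\Gm^2$ is a smooth projective
toric variety, and $(t_0:\dots:t_m)$ makes it a $\P^{2r}$-bundle over $\P^m$. We
write $\O(a,b)$ for the line bundle on $Y$ whose sections are the forms of degree
$(a,b)$. Let $\Lambda\subset\P^m$ be the hyperplane $t_0=0$ and $Y_\Lambda$ its
preimage in $Y$.

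The form
$$
q=z^2+x_1y_1+\dots+x_ry_r
$$
has degree $(2,2)$. It defines a smooth quadric in each fiber of
$Y\rightarrow\P^m$, also in characteristic $2$. Hence
$$
W=\{t_0=q=0\}\subset Y_\Lambda
$$
is a smooth subvariety of codimension two in $Y$, with normal bundle
\begin{equation}
\label{normal}
N=\O_W(1,0)\oplus\O_W(2,2).
\end{equation}
We define $X=X_{r,m}$ as the blow-up $\beta:X\rightarrow Y$ along $W$, and we call
the exceptional divisor $E$. Thus $X$ is a smooth projective rational variety of
dimension $n=2r+m$ and Picard number three.

\subsection{Line bundles}
\label{bundles}

Denote by $h$ and $\xi$ the classes of $\O(1,0)$ and $\O(2,1)$, both on $Y$ and on
$X$. The bundle $\O(2,1)$ is generated by the sections $y_i$, $t_jz$ and
$t_j^2x_i$, and these embed each fiber of $Y\rightarrow\P^m$. So $ah+b\xi$ is ample
on $Y$ for $a,b>0$.

Multiplication by $t_0$ and by $q$ gives a surjection
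$$
\O(4,2)\oplus\O(3,0)\rightarrow I_W\otimes\O(5,2)
$$
from a globally generated bundle. The class
$$
A=h+2\xi-E
$$
on $X$ is therefore globally generated. It is also $\beta$-ample, and consequently
\begin{equation}
\label{ample}
A+ah+b\xi\quad\text{is ample on $X$ for all } a,b>0.
\end{equation}
The degrees of the variables add up to $(m+2r+2,2r+1)$. This means that
$-K_Y=(m-2r)h+(2r+1)\xi$, and so
\begin{equation}
\label{canonical}
-K_X=A+(m-2r-1)h+(2r-1)\xi .
\end{equation}
Comparing (\ref{ample}) and (\ref{canonical}) we obtain

\begin{prop}
\label{fano}
For $m\geq 2r+2$ the variety $X_{r,m}$ is Fano.
\end{prop}

\subsection{Torus actions}

\begin{prop}
\label{nontoric}
None of the varieties $X_{r,m}$ is toric.
\end{prop}
\begin{proof}
Suppose that a torus $T$ acts on $X$ with a dense orbit. By Blanchard's lemma
(\cite{BSU}, Proposition 4.2.1), an action of a connected algebraic group descends
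along any proper morphism $f$ with $f_*\O=\O$. So $T$ acts compatibly on $Y$ and on
$\P^m$. The variety $Y$ is toric for this action and therefore has only finitely
many $T$-orbits.

The subvariety $W$ is the locus over which $\beta$ is not an isomorphism, so it is
$T$-stable. Its image $\Lambda$ is then $T$-stable and contains a fixed point. The
fiber $P\cong\P^{2r}$ of $Y$ over this point is $T$-stable and has finitely many
orbits. Hence the image of $T$ in $\operatorname{PGL}_{2r+1}$ is a maximal torus.
The only irreducible hypersurfaces stable under a maximal torus are hyperplanes.
But $W\cap P$ is a $T$-stable irreducible quadric.
\end{proof}

\subsection{A non-vanishing cohomology group}

\begin{prop}
\label{nonbott}
Let $r\geq 2$. Then $L=A+(m+3)h+(2r-3)\xi$ is ample on $X=X_{r,m}$, and
$$
\H^1(X,\Omega_X^{n-1}\otimes L)\neq 0 .
$$
\end{prop}
\begin{proof}
Ampleness follows from (\ref{ample}). Put $M=\O(2r,-2)$, a line bundle of class
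$(2r+4)h-2\xi$. By (\ref{canonical}) we have $K_X+L=\beta^*M$, so that
$$
\Omega^{n-1}_X\otimes L\cong T_X\otimes\beta^*M .
$$
The tangent bundles of $X$ and $Y$ are related by the exact sequence
(\cite{FulInt}, Lemma 15.4)
$$
0\rightarrow T_X\rightarrow\beta^*T_Y\rightarrow Q\rightarrow 0,
$$
where $Q=\beta^*N/\O_E(-1)$ is the universal quotient bundle on $E=\P(N)$. Since
$\O_E(-1)$ has no cohomology on the fibers of $E\rightarrow W$, we have
$\beta_*Q=N$. Twisting by $\beta^*M$ gives an exact sequence
$$
\H^0(Y,T_Y\otimes M)\rightarrow\H^0(W,N\otimes M)\rightarrow
\H^1(X,T_X\otimes\beta^*M).
$$
On a fiber of $Y\rightarrow\P^m$ the bundle $T_Y\otimes M$ is an extension of
$\O(-2)^{\oplus m}$ by $T_{\P^{2r}}(-2)$. Neither has non-zero sections, so the
group on the left vanishes. By (\ref{normal}) the group in the middle contains
$\H^0(W,\O_W(2r+2,0))$, which is not zero.
\end{proof}

\section{Toric covers in characteristic two}
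\label{cover}

Assume in this section that $\chr k=2$. We construct a toric Galois cover of $Y$ on
which the ideal of $W$ becomes a monomial ideal.

\subsection{An Artin--Schreier cover}

Adjoin to $S$ variables $\eta_1,\dots,\eta_r$ of degree $(1,1)$ and put
$$
S'=S[\eta_1,\dots,\eta_r]\big/\big(\eta_i^2+t_0x_i\eta_i+x_iy_i,\ 1\leq i\leq r\big).
$$
The relations are homogeneous of degree $(2,2)$ and monic in the $\eta_i$. So $S'$
is a graded $S$-algebra, free of rank $2^r$ as a module. Let $U'\subset\Spec S'$ be
the preimage of $U$. By descent along the $\Gm^2$-torsor $U\rightarrow Y$ we get a
finite flat morphism
$$
Y'=U'/\Gm^2\rightarrow Y
$$
of degree $2^r$. The commuting involutions
$$
\sigma_i:\eta_i\mapsto\eta_i+t_0x_i,\qquad \eta_j\mapsto\eta_j\quad(j\neq i)
$$
define an action of $G=(\Z/2)^r$ on $Y'$ over $Y$. Over $Y_\Lambda$ the relations
reduce to $\eta_i^2=x_iy_i$, and there the cover is purely inseparable.

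\subsection{Monomial coordinates}

Introduce the homogeneous elements
$$
u_i=y_i+t_0\eta_i,\qquad \zeta=z+\eta_1+\dots+\eta_r .
$$

\begin{lemma}
\label{monomial}
The scheme $Y'$ is a projective toric variety. The ideal sheaf $I_W\O_{Y'}$ is
generated by $t_0$ and $\zeta^2$, and it is stable under the torus.
\end{lemma}
\begin{proof}
The elements $t_j,x_i,u_i,\eta_i,\zeta$ form a system of coordinates in the
polynomial ring $S[\eta_1,\dots,\eta_r]$. In these coordinates the relations read
$\eta_i^2=x_iu_i$. Hence
\begin{equation}
\label{semigroup}
S'\cong k[t_0,\dots,t_m,\zeta]\otimes
\bigotimes_{i=1}^r k[x_i,u_i,\eta_i]/(\eta_i^2-x_iu_i).
\end{equation}
This is a normal affine semigroup ring in which $t_j,x_i,u_i,\eta_i,\zeta$ are
monomials. Let $T'$ be its torus. Since these monomials are homogeneous, $\Gm^2$
acts as a subtorus of $T'$.

The complement of $U'$ is the union of the sets $\{t=0\}$ and $\{x=y=z=0\}$. On
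$\Spec S'$ the equations $x=y=0$ force $\eta=0$, so the second set equals
$\{x=u=\eta=\zeta=0\}$. Thus $U'$ is $T'$-stable. It follows that $Y'$ is a normal
variety on which $T'/\Gm^2$ acts with a dense orbit. It is projective because it is
finite over $Y$.

Finally, in $S'$ we have
$$
q=\zeta^2+\sum_i(\eta_i^2+x_iy_i)=\zeta^2+t_0\sum_i x_i\eta_i .
$$
So $(t_0,q)S'$ is the monomial ideal $(t_0,\zeta^2)$.
\end{proof}

\subsection{The counterexamples}

\begin{thm}
\label{main}
Let $\chr k=2$ and $r,m\geq 1$. Then $Z=X_{r,m}\times_Y Y'$ is a projective toric
variety. The projection $Z\rightarrow X_{r,m}$ is finite, flat and separable of
degree $2^r$, and it identifies the smooth non-toric variety $X_{r,m}$ with the
quotient of $Z$ by $G=(\Z/2)^r$.
\end{thm}
\begin{proof}
Blowing up commutes with flat base change. By Lemma \ref{monomial}, $Z$ is
therefore the blow-up of the projective toric variety $Y'$ along the torus stable
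ideal $(t_0,\zeta^2)$. In particular $Z$ is a projective variety, and the torus acts
on it with a dense orbit.

To see that $Z$ is normal we may pull back along the smooth surjection
$U'\rightarrow Y'$. By (\ref{semigroup}) the result is open in the product of a normal
variety with the blow-up of $\Spec k[t_0,\zeta]$ along $(t_0,\zeta^2)$. This blow-up
is covered by an affine plane and the quadric cone $\zeta^2=t_0s$, so it is normal.
Hence $Z$ is toric.

The morphism $Z\rightarrow X$ is finite and flat of degree $2^r$ by base change, and
$G$ acts on $Z$ over $X$. The rational functions $s_i=\eta_i/(t_0x_i)$ on $Z$ satisfy
$\sigma_i(s_j)=s_j+\delta_{ij}$, so the action is faithful. As the order of $G$
equals the degree, $k(Z)$ is a Galois extension of $k(X)$ with group $G$. The
morphism $Z/G\rightarrow X$ is finite and birational, and $X$ is smooth, so it is an
isomorphism. By Proposition \ref{nontoric}, $X$ is not toric.
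\end{proof}

\begin{cor}
Let $\chr k=2$.
\begin{enumerate}
\item For every $n\geq 3$ there is a smooth projective variety of dimension $n$ which
is not toric and is the quotient of a projective toric variety by an involution.
For $n\geq 6$ it can be chosen to be Fano.
\item For every $n\geq 5$ there is a smooth quotient of an $n$-dimensional projective
toric variety by $(\Z/2)^2$ on which Bott vanishing fails and whose Frobenius
morphism does not lift to $W_2(k)$. For $n\geq 10$ it can be chosen to be Fano.
\end{enumerate}
\end{cor}
\begin{proof}
Take $X_{1,n-2}$ for (1) and $X_{2,n-4}$ for (2), and apply Theorem \ref{main} and
Proposition \ref{fano}. For (2) use also Proposition \ref{nonbott} and Theorem
\ref{bott}.
\end{proof}

\begin{remark}
The variety $Z$ is singular. Composing with a toric resolution, we see that
$X_{1,m}$ is also the image of a smooth projective toric variety under a
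generically finite separable morphism of degree two.
\end{remark}

\section{Surfaces}

We next show that three is the smallest dimension in which such examples occur. By a
negative curve we mean an irreducible curve of negative self-intersection.

\begin{lemma}
\label{valence}
Let $X$ be a smooth projective surface which is the image of a complete toric
variety. Then each negative curve on $X$ meets at most two other negative curves.
\end{lemma}
\begin{proof}
By Lemma \ref{stein} there is a finite surjection $\pi:Z\rightarrow X$ from a
projective toric surface. Let $C$ be a negative curve and $H$ an ample divisor. The
divisor $(-C^2)H+(H\cdot C)C$ is nef and big and has degree zero on $C$. By Lemma
\ref{boundary}, $\pi^{-1}(C)$ is a union of boundary curves. Let $B$ be one of them.

If another negative curve $C'$ meets $C$, then $\pi^{-1}(C')$ meets $B$. This set is
again a union of boundary curves. Hence $C'$ is the image of one of the two boundary
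curves adjacent to $B$.
\end{proof}

\begin{thm}
In any characteristic, a smooth projective surface which is a separable toric image
is toric.
\end{thm}
\begin{proof}
Let $X$ be such a surface. By Lemma \ref{stein} it is separably unirational, and
therefore rational by Castelnuovo's criterion \cite{Zar}. We may assume that $X$ is
neither $\P^2$ nor a Hirzebruch surface. Then $X$ has a birational morphism to a
Hirzebruch surface other than $\P^1\times\P^1$. This gives a ruling
$X\rightarrow\P^1$ with a section $\Sigma$ satisfying $\Sigma^2<0$.

Each singular fiber is a tree of negative curves. By Lemma \ref{valence} there are at
most two singular fibers. Each of them is a chain, and $\Sigma$ meets it in an end
component. We call the component at the other end the last one.

Contracting in each fiber the components disjoint from $\Sigma$, we obtain a
Hirzebruch surface with negative section $\Sigma$. This shows that $X$ has sections
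disjoint from $\Sigma$ and that their self-intersections are bounded below. Let
$\Sigma'$ be such a section with $\Sigma'^2$ minimal. We claim that $\Sigma'$ meets
each singular fiber in its last component.

Suppose that $\Sigma'$ meets some other component $B$, and let $B'$ be the component
following $B$. The curve $B$ meets two negative curves different from $\Sigma'$,
namely $B'$ and either $\Sigma$ or the preceding component. Lemma \ref{valence}
implies that $\Sigma'^2\geq 0$. Since $\Sigma'\cong\P^1$ and $\H^1(X,\O_X)=0$, the
system $|\Sigma'|$ has no base points. The associated morphism maps $B$
isomorphically onto a line, and it contracts $\Sigma$ and the other components of the
fiber. It thus sends $\Sigma$ and $B'$ to different points. So some member of
$|\Sigma'|$ contains $B'$ and is disjoint from $\Sigma$. Write this member as
$\Sigma''+V$, where $\Sigma''$ is a section and $V\neq 0$ is supported in fibers. The
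support of $V$ contains no whole fiber, because it misses $\Sigma$. Therefore
$V^2<0$ and
$$
\Sigma''^2=\Sigma'^2-2\,\Sigma'\cdot V+V^2<\Sigma'^2 .
$$
This contradicts the choice of $\Sigma'$ and proves the claim.

Choose two fibers which include all the singular ones. Together with $\Sigma$ and
$\Sigma'$ they form a cycle of smooth rational curves. Contract $(-1)$-curves in these
fibers one at a time. Each of them goes to a node of the resulting cycle. We end with
a Hirzebruch surface carrying two disjoint sections and two fibers, and such a cycle
is a toric boundary. Hence $X$ is obtained from a toric surface by successive
blow-ups of fixed points, and it is toric.
\end{proof}

\section{Other characteristics}

It remains to explain why characteristic $2$ appears. In this section the morphisms
are allowed to be inseparable.

\subsection{Hypersurfaces with toric preimage}

\begin{prop}
\label{hyp}
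Let $\pi:Z\rightarrow\P^n$ be a finite surjective morphism from a projective toric
variety, where $n\geq 2$. Let $D=\{g=0\}$ be a smooth hypersurface of degree $d\geq 2$
such that $\pi^{-1}(D)$ is stable under the torus. Then $d=2$, $n$ is even and
$\chr k=2$.
\end{prop}
\begin{proof}
After spreading out and specializing we may assume that $k$ is the algebraic closure
of $\Z/p$. Here $p$ is the original characteristic if that is positive, and an odd
prime otherwise. We use cohomology with coefficients in $\Q_\ell$, $\ell\neq p$, and
the theory of weights \cite{Del}.

An affine toric variety is the product of a torus and an affine toric variety with a
fixed point. The second factor is contracted to that point by a one-parameter
subgroup, so it has the cohomology of a point. Hence $\H^i$ of an affine toric variety
is pure of weight $2i$. Moreover $Z$ is Cohen--Macaulay, so $\pi$ is flat. For any
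variety $V$ over $\P^n$ the trace therefore splits the pull-back
$$
\H^i(V)\rightarrow\H^i(V\times_{\P^n}Z).
$$

First take $V=\P^n-D$. Its preimage $Z^\circ$ is affine and torus stable, so $\H^n(V)$
is pure of weight $2n$. By the Gysin sequence, $\H^n(V)$ is the primitive part of
$\H^{n-1}(D)(-1)$. This has weight $n+1<2n$ and dimension
$$
\frac{(d-1)^{n+1}+(-1)^{n+1}(d-1)}{d}.
$$
The dimension must be zero, which means that $d=2$ and $n$ is even.

Now suppose that $p\neq 2$ and take $V=\{g=1\}\subset\A^{n+1}$. Line bundles on the
affine toric variety $Z^\circ$ are trivial, and its units are constant multiples of
characters. So $V\times_{\P^n}Z$ is obtained from $Z^\circ$ by extracting the square
root of an invertible character. It is thus a disjoint union of affine toric
varieties, and $\H^n(V)$ is pure of weight $2n$. On the other hand, $V$ is the
complement of a smooth hyperplane section in a smooth quadric of even dimension $n$.
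Hence $\H^n(V)\cong\Q_\ell(-n/2)$, which has weight $n$. This is a contradiction.
\end{proof}

\subsection{The varieties $X_{r,m}$ as toric images}

\begin{thm}
The variety $X_{r,m}$ is the image of a complete toric variety if and only if
$\chr k=2$.
\end{thm}
\begin{proof}
One direction is Theorem \ref{main}. For the other, Lemma \ref{stein} allows us to
start from a finite surjection $\pi:Z\rightarrow X=X_{r,m}$ with $Z$ projective and
toric. Let $D\subset X$ be the strict transform of $Y_\Lambda$. Then $\beta$ maps $D$
isomorphically onto $Y_\Lambda$ and $D\cap E$ onto $W$.

The divisor $E$ is covered by curves of degree zero for the nef and big class $h+\xi$.
The class $A+h$ is nef. It is also big, because the sections in Section \ref{bundles}
separate the points with $t_0\neq 0$. A line $C$ in a fiber of $D\rightarrow\Lambda$
has $h\cdot C=0$, $\xi\cdot C=1$ and $E\cdot C=2$, so $(A+h)\cdot C=0$. By Lemma
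\ref{boundary}, both $\pi^{-1}(E)$ and $\pi^{-1}(D)$ are unions of boundary divisors.

Let $D'$ be a component of $\pi^{-1}(D)$. It is a projective toric variety, finite and
surjective over $Y_\Lambda$, and the preimage of $W$ in it is torus stable. Apply
Lemma \ref{stein} to $D'\rightarrow\Lambda$. A general fiber of the Stein
factorization is a projective toric variety with a finite surjection onto $\P^{2r}$,
under which the smooth quadric $q=0$ has torus stable preimage. Proposition \ref{hyp}
gives $\chr k=2$.
\end{proof}

\begin{remark}
By Proposition \ref{hyp}, the quadric in our construction cannot be replaced by
another smooth hypersurface to produce an example in odd characteristic. We do not know
whether every smooth projective separable toric image is toric when the characteristic
is odd.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AWZ1}
P.~Achinger, J.~Witaszek and M.~Zdanowicz, \emph{Global Frobenius liftability I},
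J. Eur. Math. Soc. \textbf{23} (2021), 2601--2648.

\bibitem{AWZ2}
P.~Achinger, J.~Witaszek and M.~Zdanowicz, \emph{Global Frobenius liftability II:
surfaces and Fano threefolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24}
(2023).

\bibitem{BSU}
M.~Brion, P.~Samuel and V.~Uma, \emph{Lectures on the structure of algebraic groups and
geometric applications}, Hindustan Book Agency, 2013.

\bibitem{BTLM}
A.~Buch, J.~F.~Thomsen, N.~Lauritzen and V.~Mehta, \emph{Frobenius morphisms over
$\Z/p^2$ and Bott vanishing}, arXiv preprint, 1995; published as \emph{The Frobenius
morphism on a toric variety}, T\^ohoku Math. J. \textbf{49} (1997), 355--366.

\bibitem{Del}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980),
137--252.

\bibitem{Ful}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{FulInt}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

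\bibitem{KT}
T.~Kawakami and B.~Totaro, \emph{Endomorphisms of varieties and Bott vanishing},
J. Algebraic Geom. \textbf{34} (2025), 381--405.

\bibitem{Kol}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Some applications of the theory of positive vector bundles},
Complete intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984,
29--61.

\bibitem{Nak}
N.~Nakayama, \emph{Separable endomorphisms of surfaces in positive characteristic},
Algebraic geometry in East Asia, Seoul 2008, Adv. Stud. Pure Math. \textbf{60} (2010),
301--330.

\bibitem{OW}
G.~Occhetta and J.~A.~Wi\'sniewski, \emph{On Euler--Jaczewski sequence and
Remmert--Van de Ven problem for toric varieties}, Math. Z. \textbf{241} (2002), 35--44.

\bibitem{Tot}
B.~Totaro, \emph{Endomorphisms of Fano 3-folds and log Bott vanishing}, arXiv preprint,
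2023.

\bibitem{Zar}
O.~Zariski, \emph{On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic
surface}, Illinois J. Math. \textbf{2} (1958), 303--315.

\end{thebibliography}

\end{document}
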